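\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\B}{\operatorname{Branch}}
\newcommand{\Forest}{\operatorname{Forest}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Macaulay's theorem for branchvarieties}
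\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A branchvariety is a reduced scheme with a finite morphism to projective
space. Alexeev and Knutson constructed complete moduli spaces of
branchvarieties, refined the Hilbert polynomial to a labeled rooted forest,
and asked which forests occur.

We answer this question in all dimensions and characteristics. The possible
labelings of a forest are in explicit bijection with the order-reversing maps
to $\mathbb N$ on its set of vertices that lie below at least two leaves. Each
is realized by a branchvariety defined over $\ZZ$ which maximizes every
cohomology group of every power of the polarization. This gives the optimal
regularity and very ampleness bounds for reduced schemes with an ample and
globally generated line bundle.

In characteristic $0$ we also prove an analogue of Hartshorne's theorem: the
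moduli space with a given forest is connected when the labels lie below
explicit bounds. For connected surfaces the bound is $\chi(\cO_X)\le 1$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Glue two copies of $\PP^2$ along a curve of degree $\pi+1$. The result is a
reduced surface $X$ with a finite morphism to $\PP^2$. The preimage of a
general line is a connected curve of arithmetic genus $\pi$, and
$\chi(\cO_X)=1+\binom{\pi}{2}$. By gluing the planes at further points we can
lower $\chi(\cO_X)$ at will without changing this curve. It turns out that we
cannot raise it, even if we replace $X$ by a connected reduced surface of any
other degree with connected sections of genus $\pi$.

A \defn{branchvariety} of $\PP^n$ is a geometrically reduced scheme $X$ with a
finite morphism $f:X\to\PP^n$. We put $L=f^*\cO(1)$. Alexeev and Knutson
\cite{AK} proved that the branchvarieties with given Hilbert polynomial $h$,
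and given total degrees $b_i$ of their $i$-dimensional components, form a
proper stack $\B^b_{h,\PP^n}$. In characteristic $0$ or larger than all $b_i$
they split it into open and closed substacks $\B_{F,\PP^n}$, indexed by a
labeled rooted forest $F$. The vertices of rank $i$ of this forest are the
connected components $C$ of a general plane section of codimension $i$. The
edges record inclusions, and the label of $C$ is $\chi(\cO_C)$. They asked
\cite[Questions 7.10, 7.11]{AK}:
\begin{enumerate}
\item For which labeled forests $F$ is $\B_{F,\PP^n}$ nonempty?
\item When it is nonempty, is it connected?
\end{enumerate}

We answer the first question completely, and the second in an explicit range.
The models are the following facts about subschemes of $\PP^n$.
\begin{enumerate}
\item Macaulay \cite{Macaulay} listed their Hilbert polynomials. In Gotzmann's
form \cite{Gotzmann}, those of the nonempty proper subschemes are the sums
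\begin{equation}\label{eq:gotzmann}
 \sum_{\delta=0}^{g}\binom{d-\delta+i_\delta}{i_\delta},
 \qquad n>i_0\ge i_1\ge\dots\ge i_g\ge0,
\end{equation}
so they are indexed by partitions. The ideal sheaf is $(g+1)$-regular
\cite{Gotzmann}, and $g+1$ is called the \defn{Gotzmann number}. Lexicographic
ideals have the largest cohomology \cite{Sbarra}.
\item The Hilbert scheme is connected \cite{Hartshorne}.
\end{enumerate}

For branchvarieties, partitions are replaced by their analogue on a poset, the
$P$-partitions of \cite{Stanley}. We order a finite rooted forest so that the
roots are minimal and the leaves maximal. The \defn{rank} $\rk v$ is the
distance from $v$ to its root, and the \defn{height} of the forest is the
largest rank. The \defn{children} of $v$ are the vertices directly above it.

\begin{definition}
A \defn{genus function} on a rooted forest is a function $g$ from the vertices
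to the nonnegative integers such that
\begin{enumerate}
\item $g(v)\ge g(u)$ whenever $v\le u$, and
\item $g(v)=0$ whenever there is only one leaf $\ge v$.
\end{enumerate}
Let $g^+(v)$ be the \emph{maximum} of $g$ on the children of $v$, or $0$ if
$v$ is a leaf. For $u\ge v$ put
\[
 \gamma(v,u)=\binom{g(u)}{i+1}-\binom{g^+(u)}{i+1},
 \qquad i=\rk u-\rk v.
\]
A forest with labels $\chi(v)$ is \defn{admissible} if it has a genus function
with
\begin{equation}\label{eq:labels}
 \chi(v)=1-\sum_{u\ge v}(-1)^{\rk u-\rk v}\,\gamma(v,u)
 \qquad\text{for all }v.
\end{equation}
\end{definition}

Since $\gamma(v,v)=g(v)-g^+(v)$, equation \eqref{eq:labels} determines $g(v)$
from $\chi(v)$ and the values of $g$ above $v$. So $g$ is unique, and
admissibility is tested in one pass from the leaves to the roots. At a vertex
which represents a curve, $g$ is its arithmetic genus. We write $g(F)$ for the
largest value of $g$.

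We will see that the forest can be defined, and is locally constant, in every
characteristic. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k$ be any algebraically closed field and $F$ a labeled rooted forest of
height at most $n$. Then $F$ is the forest of a branchvariety of $\PP^n_k$ if
and only if it is admissible.
\end{theorem}

The branchvarieties that we use to prove existence are extremal.

\begin{theorem}\label{thm:extremal}
For every admissible $F$ there is a branchvariety $X_F$ with forest $F$,
defined over $\ZZ$, such that every branchvariety $X$ with forest $F$
satisfies
\[
 h^j(X,L^d)\le h^j(X_F,L^d)\qquad\text{for all }j\ge0\text{ and }d\in\ZZ.
\]
The sheaf $f_*\cO_X$ is $(g(F)+1)$-regular, and $L^d$ is very ample for
$d>g(F)$. If $g(F)\ge1$, neither of these two bounds can be improved for
$X=X_F$.
\end{theorem}

The numbers $h^j(X_F,L^d)$ are given explicitly in \eqref{eq:H0} and
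\eqref{eq:Hj}. As a consequence we determine the pairs $(h,b)$ for which
$\B^b_{h,\PP^n}$ is nonempty, and the best constant in the boundedness theorem
\cite[Theorem 1.7]{AK}; see Corollary \ref{cor:hb}.

\begin{definition}
An admissible forest is \defn{deep} if for every vertex $v$
\[
 \chi(v)\le 1-\sum_{\substack{u>v\\ \rk u-\rk v\text{ even}}}\gamma(v,u).
\]
\end{definition}

Equivalently, $g(v)-g^+(v)$ is at least the sum of the $\gamma(v,u)$ with
$\rk u-\rk v$ odd. Thus a forest is deep as soon as $g$ grows fast enough
towards the roots.

\begin{theorem}\label{thm:connected}
Let $F$ be a deep forest of height at most $n$. Over an algebraically closed
field of characteristic $0$ or larger than all $b_i$, the stack
$\B_{F,\PP^n}$ is connected.
\end{theorem}

In Section \ref{sec:forests} we remove the restriction on the characteristic
from the definition of the forest. In Section \ref{sec:lex} we construct $X_F$
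by gluing linear spaces along lexicographic subschemes. In Section
\ref{sec:bounds} we prove, by one induction on the dimension, that the forest
of any branchvariety is admissible and that $X_F$ is extremal. In Section
\ref{sec:components} we describe the connected components of $\B_{F,\PP^n}$,
for any tree $F$, in terms of hyperplane sections, and deduce Theorem
\ref{thm:connected}. Sections \ref{sec:examples} and \ref{sec:hilbert} contain
examples and a comparison with the Hilbert scheme.

\begin{remark}
Three special cases of Theorem \ref{thm:main} are in \cite{AK}: all labels can
be $1$ (Example 7.8), a vertex below only one leaf has label $1$ (Proposition
7.9), and a maximal fork has label at most $1$ (Proposition 8.8). The
construction of $X_F$ extends Koll\'ar's gluing of two projective spaces along
a subscheme, for which connectedness is proved in \cite[Theorem 9.3]{AK} when
the codimension is at least $3$.

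Our induction follows the pattern of the classical proofs of regularity bounds
\cite[Lecture 14]{Mumford}, \cite{Gotzmann,Green}. Versions of the theorems of
Macaulay and Gotzmann for modules are in \cite{Gasharov,Dellaca}; they assume
bounds on the degrees of generators, which here are not given in advance.
Lemma \ref{lem:pinch} is a variant of Ishii's connectedness theorem for spaces
of subalgebras \cite{Ishii}. Bozlee \cite{Bozlee} used her theorem to prove
that the stack of reduced curves of given genus is connected.
\end{remark}

\begin{remark}
We do not determine the connected components for forests that are not deep,
beyond the reduction in Theorem \ref{thm:reduction}. Nor do we determine which
admissible forests come from smooth varieties.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Forests in any characteristic}\label{sec:forests}

In characteristic $p$, a general hyperplane section of a branchvariety can be
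nonreduced. The \emph{generic} section is always reduced, so we work with it
and allow imperfect fields.

Let $k$ be any field, $X$ a reduced scheme, and $f:X\to\PP^n_k$ a finite
morphism. Let $u=(u_0,\dots,u_n)$ be indeterminates. The \defn{generic section}
$X_1\subset X\otimes_k k(u)$ is the divisor of the nonzerodivisor
$\sum u_ix_i$. It is the generic fiber of the projection to $\mathbb A^{n+1}$
of
\[
 \{(x,u): \textstyle\sum u_ix_i=0\}\subset X\times\mathbb A^{n+1}.
\]
This scheme is a vector bundle over $X$, so $X_1$ is reduced.

\begin{definition}
Define $\Forest(X/k)$ by induction on $\dim X$, as the disjoint union of the
forests of the connected components. If $X$ is connected, then
$k_X=H^0(X,\cO_X)$ is a field, and $\Forest(X/k)$ consists of $[k_X:k]$ copies
of one tree. The root of this tree is labeled by $\chi(\cO_X)$, computed over
$k_X$, and deleting the root gives $\Forest(X_1/k_X(u))$.
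\end{definition}

Deleting all roots of $\Forest(X/k)$ gives $\Forest(X_1/k(u))$. The sum of the
labels of the roots is $h_X(0)$, and $h_X(d)-h_X(d-1)=h_{X_1}(d)$. So, as in
\cite[Proposition 7.4]{AK}, the forest determines the Hilbert polynomial
$h_X$, and $b_i$ is the number of leaves of rank $i$.

\begin{lemma}\label{lem:basechange}
The forest is unchanged by any field extension $k'/k$ for which
$X\otimes_kk'$ is reduced. It is also unchanged when $f$ is composed with a
linear embedding.
\end{lemma}

\begin{proof}
Let $X$ be connected. The reduced ring $k_X\otimes_kk'$ is a product of fields
$k_a$, whose degrees over $k'$ add up to $[k_X:k]$. The connected components
of $X\otimes_kk'$ are the $X\otimes_{k_X}k_a$. Their generic sections are
reduced base changes of $X_1$, so the first statement follows by induction. A
linear embedding changes $X_1$ only by a purely transcendental field extension
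and a linear embedding, so the second follows in the same way.
\end{proof}

We may therefore compute the forest using fields
$k=k_0\subset k_1\subset\cdots$, where $k_c$ is separable algebraic over
$k_{c-1}(u^c)$ and $u^c=(u^c_0,\dots,u^c_n)$ are new indeterminates. Let $X_c$
be the reduced $k_c$-scheme cut out by the first $c$ hyperplanes. Suppose that
\begin{equation}\label{eq:h0}
 \begin{gathered}
 h^0(\cO_C)=1\text{ for every positive-dimensional}\\
 \text{connected component $C$ of every $X_c$.}
 \end{gathered}
\end{equation}
Then each such $C$ gives one vertex of rank $c$, with label $\chi(\cO_C)$. A
zero-dimensional component $C$ gives $h^0(\cO_C)$ leaves, and the edges record
inclusions.

\begin{lemma}\label{lem:constants}
If $k$ is algebraically closed and the $k_c$ are separably closed, then
\eqref{eq:h0} holds.
\end{lemma}

\begin{proof}
Otherwise $H^0(\cO_C)$ is a nontrivial purely inseparable extension of $k_c$,
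in characteristic $p>0$. Let $E'$ be the function field of a
positive-dimensional irreducible component of $C$. There is then an element
$\varphi\in k_c$ which is a $p$th power in $E'$ but not in $k_c$. As $k$ is
perfect, the derivatives $\varphi_{a,i}=\partial\varphi/\partial u^a_i$, for
$1\le a\le c$ and $0\le i\le n$, are not all zero.

Let $E$ be the function field of the corresponding component of $X$. We may
assume that $x_0\ne0$ on it, and put $\xi_i=x_i/x_0\in E$. The $u^a_i$ with
$i\ge1$ form a separating transcendence basis of $E'$ over $E$, and
$u^a_0=-\sum_{i\ge1}u^a_i\xi_i$. The derivations of $E'/E$ dual to this basis
kill $\varphi$, which means that $\varphi_{a,i}=\xi_i\varphi_{a,0}$. Hence some
$\varphi_{a,0}$ is nonzero, and all $\xi_i$ lie in $k_c$. So $f$ contracts our
component to a point, a contradiction.
\end{proof}

\begin{proposition}\label{prop:constant}
The forest is locally constant in flat families of branchvarieties over any
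Noetherian base.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basechange} it suffices to compare the two fibers of a
family $\mathcal X$ over a complete DVR $A_0$ with algebraically closed residue
field. Let $A_c$ be the strict henselization of $A_{c-1}[u^c]$ at the prime
generated by a uniformizer. The section $\mathcal X_c$ by the first $c$
hyperplanes is flat over $A_c$, because each equation is a nonzerodivisor on
the special fiber.

As $A_c$ is henselian, each connected component $\mathcal C$ of $\mathcal X_c$
has connected special fiber. If this fiber has positive dimension, it has
$h^0(\cO)=1$ by Lemma \ref{lem:constants}. By semicontinuity the generic fiber
of $\mathcal C$ also has $h^0(\cO)=1$, and by flatness it has the same
$\chi(\cO)$. Otherwise $\mathcal C$ is finite and flat, and its two fibers give
the same number of leaves. So both fibers of $\mathcal X$ satisfy
\eqref{eq:h0}, and both forests are read off from the components of the
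$\mathcal X_c$ and their inclusions.
\end{proof}

If the characteristic is $0$ or larger than all $b_i$, each component of $X$
is separable over its image, and general plane sections are branchvarieties.
By Proposition \ref{prop:constant} they can replace generic ones, so our
forest is then that of \cite{AK}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lexicographic branchvarieties}\label{sec:lex}

Put $S_i=k[x_0,\dots,x_i]$. The Hilbert functions of $S_i$ and of its top local
cohomology module are
\[
 p_i(d)=\begin{cases}\binom{d+i}{i}&d\ge0,\\ 0&d<0,\end{cases}
 \qquad\qquad
 q_i(d)=\begin{cases}0&d\ge0,\\ \binom{-d-1}{i}&d<0.\end{cases}
\]
They satisfy
\begin{equation}\label{eq:sums}
 \sum_{t\le d}p_i(t)=p_{i+1}(d),\qquad \sum_{t>d}q_i(t)=q_{i+1}(d).
\end{equation}

We first recall the saturated lexicographic ideal with Hilbert polynomial
\eqref{eq:gotzmann}, in the form of a Stanley filtration; compare
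\cite[\S5]{MS}.

\begin{lemma}\label{lem:lex}
Let $D>i_0\ge\dots\ge i_g\ge0$. Put $\mu_0=1$ and
$\mu_{\delta+1}=\mu_\delta x_{i_\delta+1}$. The monomials of $S_D$ that lie in
none of the sets $\mu_\delta S_{i_\delta}$, $0\le\delta\le g$, span an ideal
$J=J(i_0,\dots,i_g)$. Its sheaf $\cJ$ on $\PP^D$ has $H^0(\cJ(d))=J_d$, and
\begin{align*}
 h^0(\cJ(d))&=p_D(d)-\sum_\delta p_{i_\delta}(d-\delta),\\
 h^j(\cJ(d))&=h^j(\cO_{\PP^D}(d))
   +\sum_{\delta:\ i_\delta=j-1}q_{j-1}(d-\delta)\qquad(j\ge1).
\end{align*}
\end{lemma}

\begin{proof}
No monomial of $\mu_\delta S_{i_\delta}$ is divisible by $\mu_{\delta+1}$, so
no monomial lies in two of these sets. Let $\nu$ divide a monomial of
$\mu_\delta S_{i_\delta}$, and let $\epsilon\le\delta$ be maximal with
$\mu_\epsilon\mid\nu$. If $\epsilon=\delta$, then
$\nu\in\mu_\delta S_{i_\delta}$. If $\epsilon<\delta$, then $\nu/\mu_\epsilon$
lies in $S_{i_\epsilon+1}$ and is not divisible by $x_{i_\epsilon+1}$, so
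$\nu\in\mu_\epsilon S_{i_\epsilon}$. Therefore $J$ is an ideal.

The initial segments of the sequence give ideals
$S_D=J^0\supset J^1\supset\dots\supset J^{g+1}=J$ and exact sequences
\[
 0\to J^{\delta+1}/J\to J^\delta/J\to S_{i_\delta}(-\delta)\to0.
\]
The right term has local cohomology only in degree $i_\delta+1$, and the left
term has dimension at most $i_\delta+1$. So the connecting maps vanish, and
the Hilbert function of $H^j_\fm(S_D/J)$ is the sum of those of the
$H^j_\fm(S_{i_\delta}(-\delta))$. Since $\dim S_D/J\le D$, all maps
$H^j_\fm(S_D)\to H^j_\fm(S_D/J)$ vanish too. This gives exact sequences
\[
 0\to H^j_\fm(S_D/J)\to H^{j+1}_\fm(J)\to H^{j+1}_\fm(S_D)\to0.
\]
In particular $H^1_\fm(J)=0$, and the formulas follow.
\end{proof}

\begin{definition}
Let $F$ be admissible, with genus function $g$. Its multiset of \defn{cuts}
$(i,\delta)$ contains, for each vertex $u$ with $m\ge1$ children,
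\[
 \text{$m-1$ copies of }(\rk u,0),\quad\text{and}\quad
 (\rk u,\delta)\text{ for each }g^+(u)<\delta\le g(u).
\]
With $b_i$ the number of leaves of rank $i$, put
\begin{align}
 H^0_F(d)&=b_0q_0(d)+\sum_ib_ip_i(d)
    -\sum_{\text{cuts }(i,\delta)}p_i(d-\delta),\label{eq:H0}\\
 H^j_F(d)&=b_jq_j(d)+\sum_{\text{cuts }(j-1,\delta)}q_{j-1}(d-\delta)
    \qquad(j\ge1).\label{eq:Hj}
\end{align}
\end{definition}

These functions are additive over the trees of $F$. Since $q_i(d)=0$ for
$d\ge-i$, we have
\begin{equation}\label{eq:vanishing}
 H^j_F(d)=0\qquad\text{for }j\ge1\text{ and }d\ge g(F)+1-j.
\end{equation}

\begin{construction}\label{con:lex}
We define $X_F$ for an admissible tree $F$; for a forest, take the disjoint
union. Let $\hgt u$ be the largest rank of a vertex $\ge u$. For each vertex
which is not a leaf, choose a \defn{preferred} child with largest $\hgt$. Call
a vertex \defn{initial} if it is not a preferred child. In particular the root
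is initial. Starting from an initial vertex $w$ and following preferred
children, one reaches a leaf $\ell(w)$ of rank $\hgt w$. This is a bijection
from initial vertices to leaves.

Consider the $S_n$-algebra $\Pi=\prod_{\text{leaves }\ell}S_{\rk\ell}$, where
$x_j$ acts as zero on $S_i$ for $j>i$. Let $\varepsilon_w\in\Pi$ be the
idempotent which is $1$ on the leaves $\ge w$ and $0$ on the others. Then
$S_n\varepsilon_w\cong S_{\hgt w}$. For initial $w,w'$ we have $w\le\ell(w')$
if and only if $w\le w'$. By this triangularity,
\[
 \Pi=\bigoplus_{w\text{ initial}}S_{\hgt w}\,\varepsilon_w.
\]
A product $\varepsilon_w\varepsilon_{w'}$ is $0$, $\varepsilon_w$ or
$\varepsilon_{w'}$. Hence for \emph{any} homogeneous ideals
$J_w\subset S_{\hgt w}$, with the unit ideal at the root,
\begin{equation}\label{eq:ring}
 R=\bigoplus_{w\text{ initial}}J_w\,\varepsilon_w
\end{equation}
is a graded $S_n$-subalgebra of $\Pi$. So $\Proj R$ is a branchvariety of
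$\PP^n$.

To choose the ideals we distribute the cuts among the initial vertices. For
each $u$ with $g(u)>0$, working from the leaves down, choose an initial vertex
$w(u)>u$ as follows.
\begin{enumerate}
\item If $g^+(u)=0$, take any initial vertex $>u$. One exists because there
are at least two leaves above $u$.
\item If $g^+(u)>0$, take $w(u)=w(c)$ for a child $c$ with $g(c)=g^+(u)$.
\end{enumerate}
Fix an initial vertex $w$ other than the root. The vertices $u$ with $w(u)=w$
lie below $w$, so they form a chain $u_1>\dots>u_t$, possibly empty. By (2) and
the maximality of $u_1$ we have $g^+(u_1)=0$. For $a<t$ we have
$g^+(u_{a+1})\ge g(u_a)>0$. The child of $u_{a+1}$ chosen in (2) belongs to the
chain, so it is $u_a$, and $g^+(u_{a+1})=g(u_a)$. Thus the intervals
$(g^+(u_a),g(u_a)]$ are consecutive and cover $(0,g_w]$, where $g_w=g(u_t)$, or
$g_w=0$ if the chain is empty. Put
\[
 i_0=\rk w-1,\qquad i_\delta=\rk u_a\quad\text{for }g^+(u_a)<\delta\le g(u_a).
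\]
Then $\hgt w>i_0\ge\dots\ge i_{g_w}$, and we take
$J_w=J(i_0,\dots,i_{g_w})\subset S_{\hgt w}$. As $w$ varies, the pairs
$(i_\delta,\delta)$ run exactly through the cuts of $F$.

Let $R_F$ be the resulting ring \eqref{eq:ring}, and $X_F=\Proj R_F$. It may
depend on our choices. It is defined and flat over $\ZZ$, and its formation
commutes with base change.
\end{construction}

\begin{proposition}\label{prop:lex}
Over any field, $h^j(X_F,L^d)=H^j_F(d)$ for all $j$ and $d$, and the forest of
$X_F$ is $F$. If $g(F)\ge1$, then $f_*\cO_{X_F}$ is not $g(F)$-regular, and
$L^d$ is not very ample for $1\le d\le g(F)$.
\end{proposition}

\begin{proof}
We may assume that $F$ is a tree with more than one vertex. Let $v$ be its
root. The cohomology is given by \eqref{eq:ring} and Lemma \ref{lem:lex}. In
particular $H^0(X_F,L^d)=(R_F)_d$, and $h^0(\cO)=1$. Since
\begin{equation}\label{eq:gamma}
 \sum_{g^+(u)<\delta\le g(u)}q_{\rk u}(-\delta)
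 =\sum_{g^+(u)<\delta\le g(u)}\binom{\delta-1}{\rk u}=\gamma(v,u),
\end{equation}
we get $\chi(\cO_{X_F})=1-\sum_u(-1)^{\rk u}\gamma(v,u)=\chi(v)$.

Whether a monomial lies in $J_w$ does not depend on its exponent of $x_0$. So
$R_F=A[x_0]$, where $A$ is the subring of elements not involving $x_0$. The
generic section of $X_F$ is therefore $\Proj A$, up to a field extension and a
linear embedding.

For each child $c$ of $v$, let $F_c$ be the tree of vertices $\ge c$. Form
$R_{F_c}$ with the induced choices, using the variables $x_1,x_2,\dots$ in
place of $x_0,x_1,\dots$. In the decomposition of $\prod_cR_{F_c}$ we may
replace the idempotent of the preferred child of $v$ by
$1=\sum_c\varepsilon_c$. Then $\prod_cR_{F_c}$ is seen to be obtained from $A$
by adding the finitely many elements $\mu_\delta\varepsilon_w$ with
$i_\delta=0$. Hence $\Proj A=\coprod_cX_{F_c}$. By induction and Lemma
\ref{lem:basechange}, the forest of $X_F$ is $F$.

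Suppose that $g=g(F)\ge1$, and let $w=w(v)$, so that $g_w=g$. There is a cut
$(i,g)$, and it gives $H^{i+1}_F(g-i-1)\ne0$. So $f_*\cO_{X_F}$ is not
$g$-regular. If $L^d$ is very ample, the coordinate ring $A$ of the chart
$x_0\ne0$ is generated by $A_{\le d}$. But replacing $J_w$ by
$J(i_0,\dots,i_g,0)$ gives a proper subalgebra of $A$ containing $A_{\le g}$.
So $d>g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds on cohomology}\label{sec:bounds}

We first record how the functions $H^j_F$ change when a root is removed.

\begin{lemma}\label{lem:recursion}
Let $F$ be a labeled tree with root $v$ such that $F'=F\setminus v$ is nonempty
and admissible. Then
\begin{equation}\label{eq:total}
 \sum_{t\ge1}H^j_{F'}(t)=\sum_{u\in F,\ \rk u=j}\gamma(v,u)\qquad(j\ge1).
\end{equation}
Suppose that $F$ is admissible too. Put $g=g(v)$, $g'=g^+(v)$, and
$N(d)=1+\sum_{t=1}^dH^0_{F'}(t)$ for $d\ge0$. Then
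\begin{align*}
 H^0_F(d)&=\begin{cases}0&d<0,\\ N(d)&0\le d\le g',\\
     N(d)-\min(d,g)+g'&d\ge g',\end{cases}\\
 H^1_F(d)&=\begin{cases}g-g'-1+\sum_{d<t\le0}H^0_{F'}(t)&d<0,\\
     g-g'&0\le d\le g',\\ \max(g-d,0)&d\ge g',\end{cases}\\
 H^j_F(d)&=\sum_{t>d}H^{j-1}_{F'}(t)\qquad(j\ge2).
\end{align*}
\end{lemma}

\begin{proof}
Equation \eqref{eq:total} follows from \eqref{eq:sums} and \eqref{eq:gamma}.
Let $v$ have $m$ children. The leaves and cuts of $F$ are those of $F'$ with
rank raised by one, together with $m-1$ cuts $(0,0)$ and the cuts $(0,\delta)$
for $g'<\delta\le g$. Moreover $H^0_{F'}(0)=m$, and for $t<0$ the value
$H^0_{F'}(t)$ is the number of leaves of rank $1$ in $F$. Now apply
\eqref{eq:sums} to each term of \eqref{eq:H0} and \eqref{eq:Hj}.
\end{proof}

\begin{theorem}\label{thm:bounds}
Let $k$ be any field, $X$ a reduced scheme finite over $\PP^n_k$, and
$F=\Forest(X/k)$. Then $F$ is admissible, and $h^j(X,L^d)\le H^j_F(d)$ for all
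$j$ and $d$.
\end{theorem}

\begin{proof}
We use induction on $\dim X$. We may assume that $X$ is connected and,
replacing $k$ by $k_X$, that $h^0(\cO_X)=1$. The case of a point is clear, so
let $\dim X\ge1$. Let $v$ be the root. The generic section $X_1$ has forest
$F'=F\setminus v$, and the theorem holds for it. So $g$ is defined on $F'$.
Define $g'=g(F')$ and $N(d)$ as in Lemma \ref{lem:recursion}, and put
\[
 e=1-\chi(v)-\sum_{u>v}(-1)^{\rk u}\gamma(v,u),\qquad g=g(v)=g'+e.
\]
Then \eqref{eq:labels} holds at $v$. Write $h^j(d)=h^j(X,L^d)$. All estimates
below come from the sequences
\[
 0\to L^{d-1}\to L^d\to L^d|_{X_1}\to0
\]
over $k(u)$.

\emph{Step 1: first estimates.} Since $X$ is reduced and has no isolated
points, $h^0(d)=0$ for $d<0$. Summing upwards from $d=0$, and downwards from
$d\gg0$, gives
\begin{equation}\label{eq:first}
 h^0(d)\le N(d)\quad(d\ge0),\qquad
 h^j(d)\le\sum_{t>d}H^{j-1}_{F'}(t)\quad(j\ge2).
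\end{equation}
By \eqref{eq:vanishing}, $h^j(d)=0$ for $j\ge2$ and $d\ge g'$.

\emph{Step 2: admissibility.} The schemes $X_1$ and $X_{F'}$ have the same
forest, so $h_{X_1}(t)=\sum_j(-1)^jH^j_{F'}(t)$. For $d\ge0$ we have
$h_X(d)=\chi(v)+\sum_{t=1}^dh_{X_1}(t)$, and therefore
\[
 N(d)-h_X(d)=1-\chi(v)-\sum_{j\ge1}(-1)^j\sum_{t=1}^dH^j_{F'}(t).
\]
For $d\ge g'$ this equals $e$, by \eqref{eq:vanishing} and \eqref{eq:total}.
Thus
\begin{equation}\label{eq:key}
 h^0(d)-h^1(d)=N(d)-e\qquad(d\ge g').
\end{equation}
Together with \eqref{eq:first} this gives $0\le h^1(g')\le e$, so
$g(v)\ge g^+(v)$.

If $F$ has only one leaf, then $X$ is integral of degree $1$. It maps finitely
and birationally onto a linear subspace, hence isomorphically. Then
$\chi(v)=1$, and $g(v)=0$ because $g$ vanishes on $F'$. So $F$ is admissible.
By Lemma \ref{lem:recursion} and \eqref{eq:first}, the required inequality
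holds for $j\ge2$, and for $j=0$ when $d\le g'$.

\emph{Step 3: the range $d\ge g'$.} By induction $f_*\cO_{X_1}$ is
$(g'+1)$-regular. Hence $h^1(d)\le h^1(d-1)$ for $d>g'$. Suppose that equality
holds for one such $d$. Then restriction of sections of $L^d$ to $X_1$ is
surjective. By regularity \cite[Lecture 14]{Mumford}, $H^0(X_1,L^{t+1})$ is
spanned by the products of linear forms with $H^0(X_1,L^t)$ for $t>g'$. So
restriction is surjective in all degrees $t\ge d$. Then $h^1$ is constant from
$d-1$ on, and hence zero. In other words, $h^1(d)$ decreases strictly for
$d\ge g'$ until it vanishes. As $h^1(g')\le g-g'$, we obtain
\[
 h^1(d)\le\max(g-d,0)=H^1_F(d)\qquad(d\ge g').
\]
By \eqref{eq:key}, $h^0(d)\le N(d)-e+\max(g-d,0)=H^0_F(d)$ in this range.

\emph{Step 4: the bound on $h^1(d)$ for $d<g'$.} Put
$\eta(d)=h^0(d)-h^1(d)$. The long exact sequence gives
\[
 \eta(t)-\eta(t-1)\le h^0(X_1,L^t)\le H^0_{F'}(t)\qquad\text{for all }t.
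\]
Descending from $\eta(g')=N(g')-e$, we find $\eta(d)\ge N(d)-e$ for
$0\le d\le g'$. So $h^1(d)\le e$ there, by \eqref{eq:first}. For $d<0$ we find
\[
 -h^1(d)=\eta(d)\ge1-e-\sum_{d<t\le0}H^0_{F'}(t).
\]
In both cases $h^1(d)\le H^1_F(d)$ by Lemma \ref{lem:recursion}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:extremal}]
Proposition \ref{prop:lex} and Theorem \ref{thm:bounds} give Theorem
\ref{thm:main}, the inequalities for cohomology, and the sharpness statement.
By \eqref{eq:vanishing}, $f_*\cO_X$ is $(g(F)+1)$-regular. Hence for $d>g(F)$
and $t\ge0$ the map
\[
 H^0(X,L^d)\otimes H^0(\PP^n,\cO(t))\to H^0(X,L^{d+t})
\]
is surjective. So the algebra $k\oplus\bigoplus_{m\ge1}H^0(X,L^{md})$ is
generated in degree $1$, and $L^d$ is very ample.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connected components}\label{sec:components}

\subsection{Pinched cones}

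Let $Z$ be a branchvariety of dimension $D-1$ of the hyperplane
$H=\{x_0=0\}\subset\PP^D$, over any field $k$. Put
\begin{align*}
 \Gamma(Z)&=k\oplus\bigoplus_{t\ge1}H^0(Z,L^t),\\
 \kappa(Z)&=1+\sum_{t\ge1}\bigl(h^0(Z,L^t)-h_Z(t)\bigr).
\end{align*}
The \defn{cone} $\widehat Z=\Proj\Gamma(Z)[x_0]$ is a connected branchvariety
of $\PP^D$. Its Hilbert polynomial is $\kappa(Z)+\sum_{t=1}^dh_Z(t)$, so
$\chi(\cO_{\widehat Z})=\kappa(Z)$. Its chart $x_0\ne0$ is $\Spec\Gamma(Z)$.

A \defn{pinching of length} $a$ is a subalgebra $A\subset\Gamma(Z)$ of
codimension $a$ which contains $x_1,\dots,x_D$ and all homogeneous elements of
large degree. It need not be graded. Replacing the chart $\Spec\Gamma(Z)$ by
$\Spec A$ gives a branchvariety $\widehat Z_A$ of $\PP^D$. It is homeomorphic
to $\widehat Z$, its section by $H$ is $Z$, and it has
$\chi(\cO)=\kappa(Z)-a$. If $A$ is graded, then $\widehat Z_A=\Proj A[x_0]$.

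\begin{lemma}\label{lem:pinch}
Suppose that the forest of $Z$ has at least two leaves, and let $a\ge0$. Then
there is a graded pinching of length $a$. If $k$ is algebraically closed, any
two of the branchvarieties $\widehat Z_A$ with $A$ of length $a$ belong to a
flat family of such branchvarieties over a connected base.
\end{lemma}

\begin{proof}
The subalgebra $k[x_1,\dots,x_D]$ has infinite codimension in $\Gamma(Z)$,
since otherwise $Z\cong H$. Choose $M$ so large that its image in the local
Artin algebra $\Lambda=\Gamma(Z)/\Gamma(Z)_{\ge M}$ has codimension $>a$. We
may also assume that any two given pinchings contain $\Gamma(Z)_{\ge M}$.

For $c\le a$ let $T_c$ be the set of subalgebras of $\Lambda$ of codimension
$c$ that contain the $x_i$. It is closed in a Grassmannian. Let $A\in T_c$ have
maximal ideal $\fm$. A subalgebra which surjects onto $A/\fm^2$ equals $A$. So
the subalgebras of codimension one in $A$ that contain the $x_i$ correspond to
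the hyperplanes in
\[
 \fm\big/\bigl(\fm^2+\textstyle\sum_ikx_i\bigr).
\]
This vector space is nonzero, because the $x_i$ do not generate $A$. If $A$ is
graded, we can choose a graded hyperplane. Starting from $A=\Lambda$, this
proves existence.

Now let $k=\bar k$, and consider
$I=\{(A,A')\in T_c\times T_{c+1}:A\supset A'\}$. We have seen that the fibers
of the proper map $I\to T_c$ are nonempty projective spaces. The map
$I\to T_{c+1}$ is surjective. Indeed, given $A'$, let $s$ be maximal such that
$\fm_\Lambda^s\not\subset A'$; then $A'+kz$ is a subalgebra for any
$z\in\fm_\Lambda^s\setminus A'$. As $T_0$ is a point, every $T_c$ is connected.

The universal subalgebra over the reduced scheme $T_a$ defines a subsheaf of
algebras of $\cO_{\widehat Z\times T_a}$, with quotient locally free of rank
$a$ over $T_a$. This gives the required flat family.
\end{proof}

\subsection{Reduction to hyperplane sections}

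For the rest of this section $k$ is algebraically closed, of characteristic $0$
or larger than all $b_i$.

\begin{theorem}\label{thm:reduction}
Let $F$ be a labeled tree of height $D$ with root $v$ and at least two leaves,
and let $F'=F\setminus v$. Taking a general hyperplane section gives a
bijection from the connected components of $\B_{F,\PP^D}$ to those of the
closed subset
\[
 W=\{Z:\kappa(Z)\ge\chi(v)\}\subset\B_{F',\PP^{D-1}}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:extremal}, only the terms with $t<g(F')$ contribute to
$\kappa$. So $W$ is closed by semicontinuity.

Call a hyperplane \emph{good} for $X$ if its equation is a nonzerodivisor on
$X$ and cuts out a reduced scheme. This is an open condition in families, and
it holds for a general hyperplane. By Proposition \ref{prop:constant}, the
forest of every good section is that of $X$ with the roots deleted. Let
$U\subset\B_{F,\PP^D}$ be the open substack where $H$ is good. The action map
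$\PGL_{D+1}\times U\to\B_{F,\PP^D}$ is smooth and surjective, and its fibers
are open subsets of $\PGL_{D+1}$. So the inclusion of $U$ is a bijection on
connected components. Let $\sigma:U\to\B_{F',H}$ be restriction to $H$.

Let $X\in U$ and $Z=\sigma(X)$. Put $R=\bigoplus_{d\ge0}H^0(X,L^d)$. Then
$A=R/x_0R$ is a graded pinching in $\Gamma(Z)$. Consider
\[
 R[\tau,y]/(\tau y-x_0),\qquad \deg\tau=0,\quad\deg y=1.
\]
Its fibers over the $\tau$-line are $R$ for $\tau\ne0$ and $A[y]$ for $\tau=0$.
They are reduced and have the same Hilbert function. With the morphism
$(y:x_1:\dots:x_D)$ we get a flat family in $U$ which joins $X$ to
$\widehat Z_A$. In particular $A$ has length $\kappa(Z)-\chi(v)$, so $Z\in W$.

Conversely, let $Z\in W$. By Lemma \ref{lem:pinch}, pinchings of length
$\kappa(Z)-\chi(v)$ exist, and their cones lie in one connected component
$c(Z)$ of $U$. So $\sigma$ has image $W$, and $\sigma^{-1}(Z)\subset c(Z)$. It
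remains to show that $c$ is constant on connected components of $W$. Since $W$
is of finite type, it suffices to do so on a family $\rho:\mathcal Z\to T$ of
members of $W$ over a smooth connected curve.

Put $\mathcal G=\cO_T\oplus\bigoplus_{t\ge1}\rho_*L^t$. Its graded pieces are
locally free. For a closed point $s\in T$, the map
$\mathcal G\otimes k(s)\to\Gamma(\mathcal Z_s)$ is injective because $T$ is a
smooth curve, and it is bijective in large degrees. The generic fiber
$\mathcal Z_\eta$ has the same $\kappa$ as a general closed fiber. So there is
a graded pinching $A_\eta\subset\mathcal G_\eta$ of length
$\kappa(\mathcal Z_\eta)-\chi(v)$. Let $\mathcal A=A_\eta\cap\mathcal G$. Since
$\mathcal G/\mathcal A$ is torsion free, $\mathcal A\otimes k(s)$ injects into
$\Gamma(\mathcal Z_s)$ and is a graded pinching. Therefore
$\Proj\mathcal A[x_0]\to T$ is a flat family in $U$ whose section by $H$ is
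$\mathcal Z$. Hence $c(\mathcal Z_s)$ does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
We use induction on the height $D$ of $F$. Disjoint union defines a surjection
from the product of the stacks for the trees of $F$ onto $\B_{F,\PP^n}$. So we
may assume that $F$ is a tree. For fixed $(X,L)$, the $(n+1)$-tuples of
sections of $L$ without common zeros form an open subset of a vector space.
It contains tuples whose last $n-D$ entries vanish. So every connected
component of $\B_{F,\PP^n}$ meets $\B_{F,\PP^D}$, and we may assume that $n=D$.
If there is only one leaf, then $X=\PP^D$ and we are done.

Otherwise, let $v$ be the root and $Z$ any branchvariety with forest
$F'=F\setminus v$. By Theorem \ref{thm:bounds}, \eqref{eq:total} and deepness,
\begin{equation}\label{eq:kappa}
\begin{aligned}
 \kappa(Z)&=1-\sum_{t\ge1}\sum_{j\ge1}(-1)^jh^j(Z,L^t)\\
 &\ge1-\sum_{\substack{j\ge2\\ j\text{ even}}}\ \sum_{t\ge1}H^j_{F'}(t)
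 =1-\sum_{\substack{u>v\\ \rk u\text{ even}}}\gamma(v,u)\ \ge\ \chi(v).
\end{aligned}
\end{equation}
So $W$ is all of $\B_{F',\PP^{D-1}}$. This stack is connected by induction,
since $F'$ is deep. Now apply Theorem \ref{thm:reduction}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}

The ground field in this section and the next is algebraically closed.

\subsection{Low dimensions}

\begin{example}
For a connected curve, \eqref{eq:labels} reads $\chi(\cO_X)=1-g$. Every genus
$g\ge0$ occurs in degree at least $2$, and all these forests are deep.
\end{example}

\begin{example}
Let $X$ be connected of dimension $2$, not necessarily equidimensional, and not
a plane. Let $\pi_1,\dots,\pi_m$ be the genera of the one-dimensional connected
components of its generic section. The possible values of $\chi(\cO_X)$ are
exactly the integers
\[
 \chi(\cO_X)\le1+\sum_a\binom{\pi_a}{2}.
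\]
The forest is deep if and only if $\chi(\cO_X)\le1$. So in characteristic $0$
any two connected two-dimensional branchvarieties of $\PP^n$ with
$\chi(\cO)\le1$ are deformation equivalent if and only if they have the same
forest.
\end{example}

\begin{example}
The maximum in the definition of $g^+$ first affects the list of labels in
dimension $3$. Suppose that the root has one child $u$, and that $u$ has two
children, representing curves of genera $\pi_1\ge\pi_2$. The conditions at $u$
and at the root are
\begin{gather*}
 e:=1+\binom{\pi_1}2+\binom{\pi_2}2-\chi(u)\ge0,\\
 \chi(\cO_X)\le1+\pi_1e+\binom e2-\binom{\pi_1}3-\binom{\pi_2}3.
\end{gather*}
Only the larger genus is multiplied by $e$.
\end{example}

\subsection{Palm trees}

The forest of an irreducible branchvariety of dimension $D\ge1$ and degree
$b\ge2$ is a \defn{palm tree}: a chain of $D$ vertices followed by $b$ leaves.
A genus function on it is a partition $g_0\ge\dots\ge g_{D-1}\ge g_D=0$,
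indexed by rank. By \eqref{eq:H0}, the Hilbert polynomials of admissible palm
trees are exactly
\[
 \binom{d+D}{D}+(b-1)\binom{d+D-1}{D}
 -\sum_{\delta=1}^{g_0}\binom{d-\delta+i_\delta}{i_\delta},
 \qquad D>i_1\ge\dots\ge i_{g_0}\ge0.
\]
In particular the Hilbert polynomial of any ample and globally generated line
bundle of degree $b\ge2$ on an irreducible projective variety has this form.

\begin{proposition}
In characteristic $0$ or larger than $b$, every deep palm tree is the forest of
an irreducible branchvariety.
\end{proposition}

\begin{proof}
For $D=1$, take a cover $\PP^1\to\PP^1$ of degree $b$ and identify $g_0$
disjoint pairs of points, each pair lying in one fiber. For $D>1$, let $Z$ be
an irreducible branchvariety of $\PP^{D-1}$ with forest $F\setminus v$. By
\eqref{eq:kappa} and Lemma \ref{lem:pinch}, some pinched cone $\widehat Z_A$
has forest $F$. It is irreducible because $Z$ is.
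\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Branch vs.\ Hilbert}\label{sec:hilbert}

Let $Y\subsetneq\PP^D$ be a nonempty subscheme, and let $X$ be two copies of
$\PP^D$ glued along $Y$. Then $f_*\cO_X=\cO\oplus\mathcal I_Y$, and the forest
of $X$ is a tree with two leaves. For this tree, Theorem \ref{thm:bounds} says
that the Hilbert polynomial of $Y$ has the form \eqref{eq:gotzmann}, that
$\mathcal I_Y$ is $(g+1)$-regular, and that its cohomology is bounded by that
of the lexicographic ideal. The classical theorems on Hilbert polynomials are
thus a case of ours with two leaves.

Conversely, if one remembers only $(h,b)$, then two leaves account for
everything. Let $D_1\ge D_2\ge\cdots$ be the nonempty list in which each $i$
appears $b_i$ times, and put
\[
 Q(d)=\sum_ib_i\binom{d+i}{i}-h(d).
\]

\begin{corollary}\label{cor:hb}
Let $n\ge D_1$. In any characteristic, $\B^b_{h,\PP^n}$ is nonempty if and only
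if either $Q=0$, or $\sum b_i\ge2$ and $Q$ is the Hilbert polynomial of a
projective scheme of dimension less than $D_2$.

In that case, let $d_0$ be the least positive integer such that $L^d$ is very
ample for all $d\ge d_0$ and all $X\in\B^b_{h,\PP^n}$. Then $d_0$ is the
Gotzmann number of $Q$, or $1$ if $Q=0$.
\end{corollary}

\begin{proof}
Let $X$ have invariants $(h,b)$ and forest $F$. By Construction \ref{con:lex},
$Q$ is the sum of the Hilbert polynomials of the nonempty schemes
$Y_w=V(J_w)$, where $w$ runs over the initial vertices other than roots. If
there are none, then $Q=0$ and $g(F)=0$. Otherwise $\dim Y_w=\rk w-1<D_2$,
since there are two leaves above the parent of $w$. Place the $Y_w$ in disjoint
linear subspaces of a large projective space. Their union $Y$ has Hilbert
polynomial $Q$, which proves necessity.

Let $G$ be the Gotzmann number of $Q\ne0$. Then $\mathcal I_Y$ is $G$-regular.
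This means that $\cO_Y$ is $(G-1)$-regular and that the forms of degree $G-1$
span $H^0(\cO_Y(G-1))$. Both properties pass to each $Y_w$. By Lemma
\ref{lem:lex}, the ideal sheaf of $Y_w$ is not $g_w$-regular. So $g_w<G$ for
all $w$, that is, $g(F)<G$. By Theorem \ref{thm:extremal}, $d_0\le G$.

If $Q=0$, a disjoint union of linear spaces has the required invariants.
Otherwise write $Q$ in the form \eqref{eq:gotzmann}, with $i_0<D_2$. Consider
the tree which forks at rank $i_0$ and has two leaves, of ranks $D_1$ and
$D_2$. Give it the genus function
\[
 g(u)=\#\{\delta\ge1:i_\delta\ge\rk u\}.
\]
Construction \ref{con:lex} glues $\PP^{D_1}$ to $\PP^{D_2}$ along a subscheme
with Hilbert polynomial $Q$. Adding disjoint linear spaces of dimensions
$D_3,D_4,\dots$ gives a branchvariety with invariants $(h,b)$ and with
$g(F)=G-1$. By Proposition \ref{prop:lex}, $d_0\ge G$.
\end{proof}

\end{document}
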